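\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\PVa}{\forall\PV(\alpha)}
\newcommand{\To}{\forall\mathsf{T}^1_2(\PV(\alpha))}
\newcommand{\B}{\mathcal{B}}
\newcommand{\WPHP}{\mathit{WPHP}}
\newcommand{\HOP}{\mathit{HOP}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf A short proof of M\"uller's extension\\ of a theorem of Riis}
\author{Claude}
\date{Autonomous unpublished manuscript}
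\maketitle

\begin{abstract}
M\"uller (2021) showed that no strong finitary combinatorial principle follows from a weak one over the universal variant of relativized $\mathsf T^1_2$. We give a short and self-contained proof.

Its combinatorial part is a single exchange. Among the $n$-element pieces of an infinite structure, take one on which a given list of oracle computations gets furthest. Unless almost all of the computations halt, trading a rarely used element for a frequently missed one would give a better piece. The desired model is then a pointwise limit of finite oracles. We use no forcing relation, witnessing theorem or propositional translation. The same proof works under weaker hypotheses on both principles.\\

\noindent{\bf Keywords:} Bounded arithmetic, NP search problems, Combinatorial principles
\end{abstract}

\tableofcontents

\section{Introduction}

Independence results in relativized bounded arithmetic tend to be proved one principle at a time. A few theorems do better. They reduce independence to a property that can be checked by inspecting an infinite structure, with no reference to arithmetic. This paper concerns the proof of one such theorem.

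Consider an existential sentence $\varphi$ that holds in all finite structures, a \emph{finitary combinatorial principle}.\footnote{Sections~\ref{sec:pv} and~\ref{sec:comb} contain the precise definitions.} If an oracle $\alpha$ describes a structure on $[n]=\{0,\ldots,n-1\}$, then finding witnesses for $\varphi$ is a total type~2 NP search problem $Q_\varphi$ in the sense of~\cite{beame}. Building on a construction of Paris and Wilkie~\cite{pw}, Riis~\cite{riis} found a criterion for its totality to be unprovable (see also~\cite{krabuch}).

\begin{theorem}[Riis 1993]\label{thm:riis}
Let $\varphi$ be a finitary combinatorial principle without built-in symbols. If $\neg\varphi$ has an infinite model, then $\mathsf T^1_2(\alpha)$ does not prove that $Q_\varphi$ is total.
\end{theorem}

One would like to keep such independence after adding a second principle to the theory, for all structures computable in polynomial time from $\alpha$. Buss, Ko\l odziejczyk and Thapen \cite[Theorem~10]{bkt} did so for the Herbrandized ordering principle $\HOP$, adding the injective weak pigeonhole principle $\WPHP$. They attributed their success to $\WPHP$ being ``very over-determined''.

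M\"uller~\cite[Theorem~1.6]{mueller} turned this remark into a general theorem. He calls a principle \emph{weak} if a polynomially small fraction of any finite structure already contains witnesses. He calls it \emph{strong} if it fails in an infinite structure whose $n$-element pieces can be arranged to miss only $n^{o(1)}$ function values. His theory $\To$ extends $\mathsf T^1_2(\alpha)$ by all true universal statements about polynomial time oracle machines.

\begin{theorem}[M\"uller 2021]\label{thm:mueller}
Let $\varphi$ and $\tilde\varphi$ be finitary combinatorial principles. Suppose that $\varphi$ is strong and has no built-in symbols, and that $\tilde\varphi$ is weak. Then $Q_\varphi$ is independent from $Q_{\tilde\varphi}$ over $\To$.
\end{theorem}

The original proof has three layers. The first is a general theorem on forcing, which rests on the framework of Atserias and M\"uller~\cite{am} and on a definability lemma proved by induction on formulas. The second passes from the generic expansion to the language $\PV(\alpha)$, through an auxiliary theory and a propositional translation. The third consists of two density lemmas, one for small and one for large instances of $\tilde\varphi$. The harder of these, the Core Lemma, rebuilds a partial structure over many rounds and tracks a shrinking set of decision trees.

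We know of no other proof of the general statement. Narusevych~\cite{naru} gave an elementary proof that $\mathsf T^1_2(R)$ plus the weak pigeonhole principle for $\Delta^b_1(R)$-relations does not prove the bijective pigeonhole principle; it counts branches of trees specific to that principle. Li~\cite{li} studies search problems with abundant solutions from the complexity theoretic side. Korten, Li, Oliveira and Ren~\cite{klor} prove an analogue of Theorem~\ref{thm:riis} for a theory of approximate counting. A recent survey of the forcing methods is~\cite{hjn}.

\paragraph{Results}
We prove Theorem~\ref{thm:mueller} from the definitions, including the refinement in \cite[Section~6.3]{mueller} that controls the shape of the model. At no extra cost we get the following.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$, and let $\varphi$ and $\tilde\varphi$ be finitary combinatorial principles in languages $L$ and $\tilde L$, where $\varphi$ has no built-in symbols. Suppose that
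\begin{enumerate}\itemsep=0pt
\item[(i)] $\varphi$ fails in an infinite $g$-large structure, where $g(n)\le n^{1-\varepsilon}$ for all large $n$;
\item[(ii)] the determinacy $d$ of $\tilde\varphi$ satisfies $d(m)\le(1-\varepsilon)\cdot s_{\tilde L}(m)$ for all large $m$.
\end{enumerate}
Then $Q_\varphi$ is independent from $Q_{\tilde\varphi}$ over $\To$.
\end{theorem}

Strong principles satisfy (i) and weak principles satisfy (ii) with $\varepsilon=1/2$, so Theorem~\ref{thm:mueller} is a special case.

There are two simplifications. First, both density lemmas are replaced by the Exchange Lemma~\ref{lem:exchange}. Its proof chooses a partial structure that maximizes a score and then moves one point. It makes \emph{almost all} of a given list of computations halt, and therefore handles instances of $\tilde\varphi$ of every size at once. Second, we interpret each symbol of $\PV(\alpha)$ directly, as the limit of its values along a sequence of finite oracles. Universal sentences survive such limits for trivial reasons, so the first two layers of the original proof are not needed.

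Several ingredients are inherited. Approximating the oracle by small partial structures that embed into a counter-model is due to Riis~\cite{riis}. Securing minimization by adding the least possible witness goes back to Paris and Wilkie~\cite{pw}. The move of replacing rarely used points by missing function values is taken from M\"uller's Core Lemma, and he traces it to~\cite{bkt}. From the same lemma we take the step of discarding all entries not needed for a witness. Our contribution is the extremal argument, its stronger conclusion, and the resulting short route to the model.

\section{Universal variants of bounded arithmetics}\label{sec:pv}

This section recalls the theory from~\cite{mueller} and reduces its axioms to a convenient form.

The language $\PV(\alpha)$ consists of $<$, a unary relation symbol $\alpha$, and a function symbol for each polynomial time oracle machine. The sublanguage $\PV$ consists of $<$ and the symbols for machines without oracle. We write $|x|$ for the binary length of $x$, and $x\#y$ for $2^{|x|\cdot|y|}$. We write $\langle\cdots\rangle$ and $(y)_j$ for the usual coding and decoding of tuples. Every $\alpha\subseteq\N$ determines a standard $\PV(\alpha)$-structure $\langle\N,\alpha\rangle$. The theory $\PVa$ consists of the universal sentences true in all of these.

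A formula is \emph{sharply bounded} if all its quantifiers have the form $\exists i{<}|t|$ or $\forall i{<}|t|$ for $\PV$-terms $t$. The class $\Sigma^b_1(\PV(\alpha))$ is the closure of these formulas under $\wedge$, $\vee$, sharply bounded quantifiers and bounded existential quantifiers $\exists y{<}t$. \emph{Minimization} for a formula $\theta(x)$, possibly with further free variables, is the universal closure of
\[
\theta(x)\to\exists y{\le}x\,\big(\theta(y)\wedge\forall z{<}y\,\neg\theta(z)\big).
\]
The theory $\To$ is $\PVa$ plus minimization for all $\Sigma^b_1(\PV(\alpha))$-formulas.

The next lemma is standard (cf.~\cite{buss,krabuch}). We include the proof for completeness.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}\itemsep=0pt
\item[(a)] Over $\PVa$, every sharply bounded formula is equivalent to one of the form $f(\bar x){=}0$ with $f\in\PV(\alpha)$.
\item[(b)] A model of $\PVa$ with minimization for all formulas $f(x,\bar z){=}0$ is a model of $\To$.
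\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a quantifier free formula, let $f$ evaluate it; the equivalence is a true universal sentence. To eliminate the quantifier from $\exists i{<}|t|\,f(i,\bar x){=}0$, substitute for $i$ a function that searches for a witness. That the search succeeds if there is a witness is again a true universal sentence.

(b) Work in the model. By (a) we have minimization for sharply bounded formulas. Call a formula \emph{strict} if it has the form $\exists y{<}t(x)\,\theta(x,y)$ with $\theta$ sharply bounded. Suppose such a formula holds at $x=a$. Choose $c$ exceeding $t(x)$ for all $x\le a$, and minimize the number $xc+y$ subject to $y<c$, $y<t(x)$ and $\theta(x,y)$. The resulting $x$ is the least solution. So we have minimization for strict formulas.

It remains to see that every $\Sigma^b_1(\PV(\alpha))$-formula is equivalent to a strict one. Pairing takes care of $\wedge$, $\vee$ and $\exists y{<}t$. Consider a formula $\forall i{<}|u|\,\exists y{<}t(i)\,\theta(i,y)$. Let $c$ be a term bounding $t(i)$ for all $i<|u|$, and let $w[i]$ be the $i$-th block of $|c|$ bits of $w$. The formula
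\[
\eta(j):=\exists w{<}c\#u\ \forall i{<}|u|\ \big(j\le i\to w[i]<t(i)\wedge\theta(i,w[i])\big)
\]
is strict, $\eta(|u|)$ holds, and $\eta(0)$ implies the given formula. Conversely, if the given formula holds and $j<|u|$, then $\eta(j+1)$ implies $\eta(j)$ by overwriting one block. Hence the least $j$ with $\eta(j)$ is $0$.
\end{proof}

\section{Finitary combinatorial principles}\label{sec:comb}

Sections~\ref{sec:partial} and~\ref{sec:weak} give the remaining definitions from~\cite{mueller}, in notation suited to our proof. Section~\ref{sec:dense} contains all the combinatorics. Everything here takes place in the standard model, and $L$ is a finite language disjoint from $\PV$.

\subsection{Partial structures and their codes}\label{sec:partial}

Let $n>0$. A \emph{cell} on $[n]$ is a pair $(S,\bar a)$, where $S\in L$ and $\bar a$ is a tuple from $[n]$ whose length is the arity of $S$. The number of cells is $s_L(n)$. A \emph{partial structure} $p$ on $[n]$ assigns values to some cells: a value in $\{0,1\}$ if $S$ is a relation symbol, and in $[n]$ if $S$ is a function symbol. We regard $p$ as a set of \emph{entries} $(S,\bar a)\mapsto b$ and write $\|p\|$ for their number. A point of $[n]$ \emph{occurs} in an entry if it is one of the arguments or the value of a function symbol.

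A sentence is \emph{basic} if it has the form $\varphi=\exists\bar y\,\psi(\bar y)$, where $\psi$ is a disjunction of conjunctions of literals
\[
S(\bar u),\quad \neg S(\bar u),\quad S(\bar u){=}v,\quad u{=}v,\quad \neg u{=}v
\]
in variables $\bar u,u,v$. Here $S$ is from $L$ or from $\PV$. Symbols from $\PV$ are \emph{built-in} and keep their standard meaning. A partial structure $p$ on $[n]$ \emph{verifies} $\varphi$ if some tuple from $[n]$ makes all literals of some disjunct true, where each literal with a symbol from $L$ must be made true by an entry of $p$. A \emph{finitary combinatorial principle} is a basic sentence that is true in every $L$-structure on every $[n]$.

Every oracle $\alpha$ codes a total structure $\B(L,n,\alpha)$ on $[n]$. A relation cell $(S,\bar a)$ has value $1$ if and only if $\langle S,\bar a\rangle\in\alpha$. A function cell $(S,\bar a)$ has value $\min\{v,n-1\}$, where $v<2^{|n|}$ has $i$-th bit $1$ if and only if $\langle S,\bar a,i\rangle\in\alpha$. We say that the number $\langle S,\bar a\rangle$, respectively the numbers $\langle S,\bar a,i\rangle$ for $i<|n|$, \emph{belong to} the cell.

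For a partial structure $p$, let $\alpha_p$ be the finite oracle that records the values of $p$ in this way and contains nothing else. Then $\B(L,n,\alpha_p)\supseteq p$, and $p\subseteq q$ implies $\alpha_p\subseteq\alpha_q$.

\begin{definition}\label{df:indep}
For basic $\varphi=\exists\bar y\,\psi(\bar y)$, let $Q_\varphi(x,y)$ be a sharply bounded formula saying: if $x>0$, then $(y)_0,(y)_1,\ldots$ is a tuple from $[x]$ that satisfies $\psi$ in $\B(L,x,\alpha)$. For $f\in\PV(\alpha)$, let $Q^f_\varphi(x,y,\bar z)$ result from it by replacing each atom $\alpha(u)$ by $f(u,\bar z){=}0$.

We call $Q_\varphi$ \emph{independent from $Q_{\tilde\varphi}$ over} a theory $\mathsf T$ if $\forall x\exists y\,Q_\varphi(x,y)$ does not follow from $\mathsf T$ and the sentences
\[
\forall x\forall\bar z\,\exists y\ Q^f_{\tilde\varphi}(x,y,\bar z),\qquad f\in\PV(\alpha).
\]
\end{definition}

By Lemma~\ref{lem:basic}~(a), the choice of the formula $Q_\varphi$ is immaterial over $\PVa$.

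\subsection{Weak and strong principles}\label{sec:weak}

\begin{definition}
The \emph{determinacy} $d(m)$ of a finitary combinatorial principle in the language $L$ is the least number such that every partial structure on $[m]$ with at least $d(m)$ entries verifies the principle. The principle is \emph{weak} if $s_L(m)\ge m^{\Omega(1)}\cdot d(m)$.
\end{definition}

Total structures verify the principle, so $d(m)\le s_L(m)$ for every $m>0$.

Let $\B$ be an infinite $L$-structure with universe $B$. An injection $e:[n]\to B$ pulls $\B$ back to a partial structure $p_e$ on $[n]$. A relation cell $(S,\bar a)$ gets the truth value of $S(e(\bar a))$ in $\B$. A function cell $(S,\bar a)$ gets the value $b$ if $S^\B(e(\bar a))=e(b)$. If $S^\B(e(\bar a))$ lies outside the image of $e$, the cell gets no value, and we call $S^\B(e(\bar a))$ a \emph{missing value} of $e$. A partial structure $p$ \emph{embeds into} $\B$ if $p\subseteq p_e$ for some $e$.

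\begin{definition}
The structure $\B$ is \emph{$g$-large} if for every $n>0$ and every injection $e:[n]\to B$ there is an injection $e^*:[n]\to B$ with $p_e\subseteq p_{e^*}$ that has at most $g(n)$ missing values. A sentence is \emph{strong} if it fails in an infinite $g$-large structure for some $g(n)\le n^{o(1)}$.
\end{definition}

This is the definition of \cite[Section~4.3]{mueller}: up to isomorphism, the $p_e$ are the induced $n$-element partial substructures of $\B$, and the missing values form the set called $V$ there.

\subsection{The density argument}\label{sec:dense}

A \emph{computation with time bound $h$} is an oracle machine together with an input on which it halts within $h$ steps, however its queries are answered. To run it \emph{on} a partial structure $p$, use the oracle $\alpha_p$, but declare the run \emph{stuck} at the first query that belongs to a cell without a value in $p$. If the run does not get stuck, then $p$ \emph{decides} the computation.

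A run depends only on the entries it reads. In particular, if $p$ decides a computation, then at most $h$ entries are read, and every partial structure containing these entries decides it with the same output.

Fix a positive integer $r$ exceeding the arity of every symbol in $L$. Then at most $r$ points occur in any entry.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $\B$ be $g$-large, and let $p$ be a partial structure on $[n]$ that embeds into $\B$, with $r\|p\|\le n/2$. For every list of $s$ computations with time bound $h\ge1$ there is $q\supseteq p$ that embeds into $\B$ and decides all but at most
\[
\frac{4rh^2\,g(n)}{n}\cdot s
\]
of them.
\end{lemma}

\begin{proof}
Let the \emph{score} of a computation on a partial structure be $h$ if it is decided. Otherwise let it be the number of queries answered before the run gets stuck, which is less than $h$. Adding entries never lowers a score.

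Among the injections $e:[n]\to B$ with $p\subseteq p_e$, choose one for which the sum of the $s$ scores on $p_e$ is maximal. Passing from $e$ to $e^*$, we may assume that $e$ has at most $g(n)$ missing values. We show that $q:=p_e$ is as required. Let $t$ be the number of runs that get stuck on $q$, and assume $t>0$.

A stuck run stops at a function cell $(S,\bar a)$. We say it \emph{wants} the missing value $S^\B(e(\bar a))$. Some missing value $v$ is wanted by at least $t/g(n)$ runs.

A run \emph{uses} a point if the point occurs in an entry that the run reads, or is an argument of the cell at which it gets stuck. Each run uses at most $rh$ points, and at least $n/2$ points do not occur in $p$. So some point $x$ that does not occur in $p$ is used by only $u\le 2rhs/n$ runs.

Now exchange: let $e'$ send $x$ to $v$ and agree with $e$ elsewhere. This is an injection, and $p_{e'}$ contains every entry of $p_e$ in which $x$ does not occur. In particular, $p\subseteq p_{e'}$. Compare the scores on $p_e$ and $p_{e'}$.
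\begin{enumerate}\itemsep=0pt
\item[--] A run that does not use $x$ receives the same answers as before, so it loses nothing.
\item[--] If such a run wanted $v$, then the cell at which it was stuck now has the value $x$, so it gains at least $1$. There are at least $t/g(n)-u$ such runs.
\item[--] Each of the $u$ runs that use $x$ loses at most $h$.
\end{enumerate}
By maximality, $t/g(n)-u\le hu$. Hence $t\le(h+1)\,g(n)\,u\le4rh^2g(n)s/n$.
\end{proof}

\section{The model}\label{sec:model}

We prove the following more detailed form of Theorem~\ref{thm:main}. It contains the theorem of \cite[Section~6.3]{mueller}. As there, $\varphi$ need not hold in all finite structures.

\begin{theorem}\label{thm:model}
Let $\varphi$ be a basic $L$-sentence without built-in symbols, and let $\tilde\varphi$ be a finitary combinatorial principle in the language $\tilde L$. Assume (i) and (ii) of Theorem~\ref{thm:main} for some $\varepsilon>0$. Then there are a model $K$ of $\To$ and a nonzero $n$ in $K$ such that
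\begin{enumerate}\itemsep=0pt
\item[(a)] $K\models\neg\exists y\,Q_\varphi(n,y)$;
\item[(b)] $K\models\forall x\forall\bar z\,\exists y\,Q^f_{\tilde\varphi}(x,y,\bar z)$ for every $f\in\PV(\alpha)$.
\end{enumerate}
Moreover, let $\chi(x)$ be a $\PV$-formula defining an unbounded subset of $\N$. One can arrange that the $\PV$-reduct of $K$ is an initial substructure of an elementary extension $M$ of $\N$, that $M\models\chi(n)$, and that $K$ contains $F^M(n)$ for every definable function $F(x)\le2^{x^{o(1)}}$.
\end{theorem}

We may assume that $1/\varepsilon\in\N$. For the rest of this section we fix
\begin{enumerate}\itemsep=0pt
\item[--] an infinite $g$-large structure $\B\not\models\varphi$ as in (i);
\item[--] a countable proper elementary extension $M$ of the standard $\PV$-model $\N$, expanded by $g$ and by the relation ``$p$ is a partial structure on $[x]$ that embeds into $\B$'';
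\item[--] a nonstandard $n\in M$ with $M\models\chi(n)$.
\end{enumerate}
Partial structures, finite oracles and lists of computations are coded by numbers, and from now on we understand them in the sense of $M$. By elementarity, Lemma~\ref{lem:exchange} holds in $M$.

\subsection{Conditions}

Call $a\in M$ \emph{small} if $a^k<n$ for all $k\in\N$. The small elements form an initial segment that is closed under addition and multiplication and contains $\N$ and $|n|$. Put
\[
N:=\{a\in M\mid |a|\text{ is small}\}.
\]
This is an initial segment containing $n$. For $f\in\PV(\alpha)$ and $\bar a$ from $N$, the computation $f(\bar a)$ has a small time bound, so its output lies in $N$ whatever the oracle answers.

A \emph{condition} is a partial $L$-structure $p$ on $[n]$ that embeds into $\B$ and has small $\|p\|$. The empty structure is a condition. Let $M_p$ be the $\PV(\alpha)$-structure on $M$ obtained by running all machines with the oracle $\alpha_p$. By elementarity, $M_p\models\PVa$.

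There are three kinds of \emph{requirements} on a condition $p$. They are indexed by $f\in\PV(\alpha)$ and parameters $\bar a,c,m$ from $N$, with $m>0$.
\begin{enumerate}\itemsep=2pt
\item[(R1)] $p$ decides $f(\bar a)$.
\item[(R2)] Let $X_p$ be the set of $x\le c$ such that some condition $q\supseteq p$ decides $f(x,\bar a)$ with output $0$. Either $X_p$ is empty, or it has a least element $x_0$ and $p$ itself decides $f(x_0,\bar a)$ with output $0$.
\item[(R3)] There is $y\in N$ such that $M_q\models Q^f_{\tilde\varphi}(m,y,\bar a)$ for all conditions $q\supseteq p$.
\end{enumerate}

\begin{lemma}\label{lem:req}
For every requirement, every condition $p$ is contained in a condition that meets it.
\end{lemma}

\begin{proof}
We make two observations. First, take a list of $s$ computations with a common small time bound $h$. Lemma~\ref{lem:exchange} gives $q\supseteq p$ that embeds into $\B$ and leaves $t\le4rh^2n^{-\varepsilon}s$ of them undecided. Since $4rh^2k$ is small for $k\in\N$, it is less than $n^\varepsilon$. Thus
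\begin{equation}\label{eq:almost}
t\le s/k\quad\text{ for every standard }k>0.
\end{equation}
In particular, $t=0$ if $s$ is standard.

Second, let $q\supseteq p$ embed into $\B$, with $\|q\|$ arbitrary. Suppose $q$ decides some standard number of computations with small time bounds. Then $p$ together with the entries they read is a condition, and it decides them with the same outputs. We call this \emph{trimming} $q$ to these computations.

For (R1), apply the first observation with $s=1$ and trim.

For (R2), consider the set of $x\le c$ such that some $q\supseteq p$ that embeds into $\B$ decides $f(x,\bar a)$ with output $0$. As we do not restrict $\|q\|$, this set is definable in $M$. It contains $X_{p'}$ for every condition $p'\supseteq p$. If it is empty, then $p$ meets the requirement. Otherwise take its least element $x_0$ and a corresponding $q$, and trim $q$ to $f(x_0,\bar a)$.

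For (R3), consider the $\tilde L$-structure on $[m]$ coded by $\{u\mid f(u,\bar a)=0\}$. The value of a cell $(\tilde S,\bar b)$ in it is computed from $\bar b,m,\bar a$ by a polynomial time oracle machine. This gives a list of $s:=s_{\tilde L}(m)$ computations with a common small time bound. Take $q$ as in the first observation. The outputs of the computations decided by $q$ form a partial $\tilde L$-structure on $[m]$ with $s-t$ entries.

We have $s-t\ge d(m)$. Indeed, if $m$ is standard, then $t=0$. If $m$ is nonstandard, then $s-t\ge(1-\varepsilon)s\ge d(m)$ by \eqref{eq:almost} and (ii). So this partial structure verifies $\tilde\varphi$, by means of some tuple $\bar b$ and a standard number of entries, at most one for each literal of $\tilde\varphi$. Trim $q$ to the computations of these entries. Every extension of the resulting condition produces the same entries, so (R3) holds with $y:=\langle\bar b\rangle$.
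\end{proof}

\subsection{The limit}

There are countably many requirements. By Lemma~\ref{lem:req} there is a chain of conditions
\[
p_0\subseteq p_1\subseteq p_2\subseteq\cdots\qquad(\text{indexed by }\N)
\]
such that each requirement is met by some $p_i$. By (R1), for all $f\in\PV(\alpha)$ and $\bar a$ from $N$, the value of $f(\bar a)$ in $M_{p_i}$ is the same for all large $i$. Let $K$ be the $\PV(\alpha)$-structure with universe $N$ in which $f(\bar a)$ has this eventual value, $<$ is inherited from $M$, and $\alpha$ is the union of the increasing sets $\alpha_{p_i}\cap N$.

\begin{lemma}\label{lem:limit}
$K\models\PVa$. Every sharply bounded sentence with parameters from $N$ has the same truth value in $K$ as in $M_{p_i}$ for all large $i$.
\end{lemma}

\begin{proof}
By induction on terms, every closed term with parameters from $N$ has the same value in $K$ as in $M_{p_i}$ for all large $i$. This gives the second statement for quantifier free sentences. Every instance of an axiom of $\PVa$ is such a sentence and holds in all $M_{p_i}$, so $K\models\PVa$. Lemma~\ref{lem:basic}~(a) now gives the second statement in general.
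\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

We first show $K\models\To$. By Lemmas~\ref{lem:limit} and~\ref{lem:basic}~(b), it suffices to check minimization for $f(x,\bar a){=}0$. Suppose $K\models f(c,\bar a){=}0$, and let $p_i$ meet (R2) for $f,\bar a,c$. If $x\le c$ and $K\models f(x,\bar a){=}0$, then by (R1) some $p_j\supseteq p_i$ decides $f(x,\bar a)$, necessarily with output $0$. So $X_{p_i}$ contains every such $x$, including $c$. Its least element $x_0$ satisfies $K\models f(x_0,\bar a){=}0$ by (R2). Hence $x_0$ is the least solution in $K$.

Statement (b) is trivial for $x=0$. For $x>0$ it follows from (R3) and Lemma~\ref{lem:limit}.

For (a), write $\varphi=\exists\bar y\,\psi(\bar y)$. Suppose $K\models Q_\varphi(n,y)$, and let $\bar b$ be the tuple coded by $y$. Each cell has a value in $p_i$ for all large $i$: apply (R1) to a computation that queries a number belonging to the cell. Only finitely many cells have all their arguments in $\bar b$. Choose $i$ so large that $p_i$ gives values to all of them and, by Lemma~\ref{lem:limit}, $\bar b$ satisfies $\psi$ in $\B(L,n,\alpha_{p_i})$. This structure contains $p_i$, so $p_i$ verifies $\varphi$.

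But in the standard model no partial structure that embeds into $\B$ verifies $\varphi$. Indeed, as $\varphi$ has no built-in symbols, the embedding would map a verifying tuple to a tuple satisfying $\psi$ in $\B$. By elementarity the same holds in $M$, a contradiction.

Finally, the $\PV$-symbols do not depend on the oracle, so the $\PV$-reduct of $K$ is the initial substructure of $M$ on $N$. If $F(x)\le2^{x^{o(1)}}$ is definable and $k\in\N$, then $|F(x)|^k<x$ for all large $x\in\N$, and hence in $M$ for $x=n$. Thus $F^M(n)\in N$.\qed

\section{Discussion}

We end with three comments on the hypotheses of Theorem~\ref{thm:main}. The first is that (ii) covers natural principles that are not weak.

\begin{example}\label{ex:wphp}
The $2m$ to $m$ weak pigeonhole principle $\WPHP'$ says that two unary functions cannot both be injective and have disjoint ranges. It has $2m$ cells on $[m]$, and any $m+1$ entries contain a collision, while $m$ entries need not. So its determinacy is $m+1$, and it satisfies (ii) without being weak. In \cite[Section~7]{mueller} it is treated by a reduction to $\WPHP$. Theorem~\ref{thm:main} applies to it directly.
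\end{example}

\begin{remark}
Every $Q_\varphi$ follows from itself, so no principle satisfies both (i) and (ii). This limits further improvements. One cannot relax (i) to $g(n)=O(n)$, because $\WPHP'$ fails on $\N$ with the functions $2x$ and $2x+1$, and every infinite structure with just two unary functions is $2n$-large. One cannot omit the factor $1-\varepsilon$ in (ii), because then every principle would qualify, including the strong ones.
\end{remark}

\begin{remark}
In the proof of Lemma~\ref{lem:exchange}, largeness serves only to find a value wanted by many runs. For $s=1$ this is unnecessary, and the proof works for every infinite $\B$ with $1$ in place of $g(n)$. Requirements (R1) and (R2) need nothing more. Omitting (R3) therefore turns Section~\ref{sec:model} into a proof of Theorem~\ref{thm:riis}, for the theory $\To$.
\end{remark}

\end{document}
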